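\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{Friedman's theorem for Invariant Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An invariant random labeling of the $d$-regular tree is called Ramanujan if
its spectral radius is at most that of the tree.

We prove that a process is the local limit of labeled, asymptotically
Ramanujan Schreier graphs if and only if it is Ramanujan. The graphs can be
chosen to converge strongly if and only if the Koopman representation of the
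process is tempered. For the constant process, the existence of such graphs is
due to Friedman and to Bordenave and Collins.

As applications, we construct optimal expanders that converge in the
local-global sense, and we identify their limit. We also show that the optimum
of any local statistic over asymptotically Ramanujan Schreier graphs is
computable.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a free product of finitely many cyclic groups, each infinite
or of order two, and let $S$ consist of the generators of the factors and their
inverses. We assume that $d=|S|\geq3$. The Cayley graph of $\Gamma$ is the
$d$-regular tree. In the regular representation $\lambda$, the Markov operator
$M=\frac{1}{d}\sum_{s\in S}s$ has norm
\[
\rho=\frac{2\sqrt{d-1}}{d}.
\]

For a finite set $V$ with a right action of $\Gamma$, let $\sigma_{V}$ be the
representation on the functions with zero sum, and put
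$\rho_{0}(V)=\Vert\sigma_{V}(M)\Vert$. We identify $V$ with its Schreier graph,
which is connected if $\rho_{0}(V)<1$. A sequence $V_{n}$ with
$|V_{n}|\rightarrow\infty$ is \emph{asymptotically Ramanujan} if
$\rho_{0}(V_{n})\rightarrow\rho$.

From their version of Kesten's theorem for invariant random subgroups,
Ab\'{e}rt, Glasner and Vir\'{a}g deduced the second part of the following
result \cite[Proposition 4 and Theorem 5]{agv}. The first part is the
Alon--Boppana bound.

\begin{theorem}
[Ab\'{e}rt, Glasner, Vir\'{a}g]\label{agv}If $|V_{n}|\rightarrow\infty$, then
$\liminf\rho_{0}(V_{n})\geq\rho$. If $V_{n}$ is asymptotically Ramanujan, then
for every $g\neq e$ the proportion of points of $V_{n}$ fixed by $g$ tends to
$0$.
\end{theorem}

So an optimal spectral gap determines the local statistics of the bare graph.
Most local questions about graphs, however, concern additional structure, like
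cuts, colorings or independent sets. What does an optimal gap say about these?
The limits of such structures are invariant processes on the tree.

\begin{definition}
A \emph{process} with finite alphabet $A$ is a Borel probability measure $\mu$
on $A^{\Gamma}$ that is invariant under the action $(\omega g)(h)=\omega(gh)$.
Let $\kappa_{\mu}$ be the Koopman representation on the functions with zero
integral, and put $\rho_{0}(\mu)=\Vert\kappa_{\mu}(M)\Vert$. The process is
\emph{Ramanujan} if $\rho_{0}(\mu)\leq\rho$. It is \emph{tempered} if
$\Vert\kappa_{\mu}(x)\Vert\leq\Vert\lambda(x)\Vert$ for all $x\in\C\Gamma$.
\end{definition}

A labeling $f:V\rightarrow A$ defines a process $\mu_{f}$, the law of
$(f(vg))_{g\in\Gamma}$ for a uniform random $v\in V$. We say that a sequence
$V_{n}$ with $|V_{n}|\rightarrow\infty$ \emph{models} $\mu$ if
$\mu_{f_{n}}\rightarrow\mu$ weakly for some labelings $f_{n}$. A spectral gap
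passes to the limit, so only Ramanujan processes can be modeled on
asymptotically Ramanujan graphs. Our main result is that there is no other
restriction.

\begin{theorem}
\label{main}For a process $\mu$, the following are equivalent:\newline
1) some asymptotically Ramanujan sequence models $\mu$;\newline
2) $\mu$ is Ramanujan.\newline
More generally, every process $\mu$ is modeled by a sequence with
\[
\lim_{n\rightarrow\infty}\rho_{0}(V_{n})=\max\{\rho,\rho_{0}(\mu)\},
\]
and no sequence that models $\mu$ has a smaller lower limit.
\end{theorem}

We can also control all elements of the group algebra at once. A sequence
$V_{n}$ \emph{converges strongly} if
$\Vert\sigma_{V_{n}}(x)\Vert\rightarrow\Vert\lambda(x)\Vert$ for every
$x\in\C\Gamma$.

\begin{theorem}
\label{strong}For a process $\mu$, the following are equivalent:\newline
1) some strongly convergent sequence models $\mu$;\newline
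2) $\mu$ is tempered.
\end{theorem}

For a one-letter alphabet, these are the existence statements in the theorems
of Friedman \cite{friedman} and of Bordenave and Collins \cite{bc}. Further
examples come from finite partitions of measure preserving actions. The
rotations of Lubotzky, Phillips and Sarnak \cite{lps} give Ramanujan processes.
A free subgroup of $SL_{2}(\mathbb{Z})$ acting on the torus gives tempered
ones, since nonzero vectors of $\mathbb{Z}^{2}$ have cyclic stabilizers. So
both actions can be approximated by permutations of finite sets with an
asymptotically optimal spectral gap.

Let $\mathcal{P}_{A}(V)=\{\mu_{f}\mid f:V\rightarrow A\}$, and fix a metric for
the weak topology on processes with alphabet $A$. Following Hatami, Lov\'{a}sz
and Szegedy \cite{hls}, a sequence $V_{n}$ converges \emph{locally-globally} if
$\mathcal{P}_{A}(V_{n})$ converges in the Hausdorff metric for every $A$. It is
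usually difficult to describe such a limit for expanders, since one has to
control all labelings of the graphs. Theorem \ref{strong} gives a sequence for
which this can be done.

\begin{theorem}
\label{localglobal}There exists a strongly convergent sequence $V_{n}$ such
that for every finite $A$, the sets $\mathcal{P}_{A}(V_{n})$ converge to the
set of all tempered processes with alphabet $A$.
\end{theorem}

Every process that can be modeled on some strongly convergent sequence can
therefore be modeled on this one.

A \emph{local function} is a function on $A^{\Gamma}$ that depends on finitely
many coordinates. For a rational valued local function $F$, let
\[
\mathrm{val}(F)=\sup\,\limsup_{n\rightarrow\infty}\int F\,d\mu_{f_{n}},
\]
where the supremum is over all labeled asymptotically Ramanujan sequences.

\begin{theorem}
\label{compute}The number $\mathrm{val}(F)$ is the maximum of $\int F\,d\mu$
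over the Ramanujan processes $\mu$. There is an algorithm that, given $F$ and a
rational $\varepsilon>0$, computes $\mathrm{val}(F)$ up to an error of
$\varepsilon$.
\end{theorem}

For even $d$, every finite $d$-regular graph is a Schreier graph of a free
group. So the largest limiting independence ratio and the largest limiting cut
density of asymptotically Ramanujan $d$-regular graphs are computable numbers.
In contrast, the disproof of the Aldous--Lyons conjecture \cite{bclv} shows
that the optimum, over all finite Schreier graphs of a free group, of a local
test that looks at cycles cannot be approximated by an algorithm.

These results have two limits. The graphs that we construct are only
asymptotically Ramanujan. We also make no progress on the rate in Theorem
\ref{agv}, where it is asked in \cite{agv2} whether the essential girth of a
Ramanujan graph $V$ is at least $c\log|V|$. \bigskip

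\noindent\textbf{Ramanujan processes: history and background.} Ramanujan
graphings and processes were introduced by Backhausz, Szegedy and Vir\'{a}g
\cite{bsv}. They showed that factors of i.i.d.\ are Ramanujan, and that the
correlations of a Ramanujan process at distance $k$ are
$O(k(d-1)^{-k/2})$.

Particular structures have been planted in asymptotically Ramanujan graphs by
taking random lifts of a finite Ramanujan graph and applying \cite{bc}. This is
done for cuts and colorings by Bandeira, Banks, Kunisky, Moore and Wein
\cite{bbkmw}, and for several other parameters by Kunisky and Yu \cite{ky}. The
method needs a finite base graph that already carries the structure.

When no spectral condition is imposed, Bowen \cite{bowen1} showed that every
process over a free group has finite models. One approximates the process by a
Markov chain on the tree and chooses random permutations with the same edge
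statistics as the chain; see also \cite{bowen2}. The recent paper \cite{block}
shows that for free groups, the random model of a fixed chain converges
strongly to the sum of $\lambda$ and the Koopman representation of the chain.
It is the closest earlier work, and it settles the case of Markov processes.
Section \ref{random} contains a variant of that result, with a proof, in the
form that we need. Like \cite{block}, it uses the polynomial method of Chen,
Garza-Vargas, Tropp and van Handel \cite{cgtv}.

The obstacle for a general process is that Markov approximation can destroy the
Ramanujan property. For example, there are factors of i.i.d.\ with neighbor
correlation arbitrarily close to $\rho$ \cite{bsv}. The Markov chain with the
same edge statistics has correlations that decay no faster than roughly
$\rho^{k}$, and $\rho>(d-1)^{-1/2}$. The new step of this paper is Proposition
\ref{soft}, which gives a Markov approximation without this defect. At every
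edge, the chain forgets the configuration outside a ball of \emph{random}
radius. The resulting averaging operator almost commutes with the action. It is
an instance of the quasicentral approximate units of Arveson \cite{arveson},
which Voiculescu \cite{voiculescu} used to build finite dimensional
approximations of $C^{\ast}$-algebras.

\section{Preliminaries}

This section collects the facts about norms and nonbacktracking operators that
we will need. None of them is new. \bigskip

We identify elements of $\Gamma$ with reduced words in $S$, and write
$\Gamma_{R}$ for the set of words of length at most $R$. Given operators
$(Z_{s})_{s\in S}$ and a reduced word $w=s_{1}\cdots s_{m}$, we put
$Z_{w}=Z_{s_{1}}\cdots Z_{s_{m}}$. The spectral radius of an operator is
denoted by $\spr$, and $\Tr$ is the unnormalized trace.

\begin{lemma}
\label{easy}If $V_{n}$ models $\mu$, then
$\Vert\kappa_{\mu}(x)\Vert\leq\liminf\Vert\sigma_{V_{n}}(x)\Vert$ for all
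$x\in\C\Gamma$.
\end{lemma}

\noindent\textbf{Proof. }Let $\xi$ be a local function with zero integral.
Evaluate $\xi$ on $(f_{n}(vg))_{g\in\Gamma}$ and subtract the average over $v$,
to get a function $\xi_{n}$ on $V_{n}$. With respect to the uniform probability
measure on $V_{n}$, we have $\Vert\xi_{n}\Vert\rightarrow\Vert\xi\Vert$ and
$\Vert\sigma_{V_{n}}(x)\xi_{n}\Vert\rightarrow\Vert\kappa_{\mu}(x)\xi\Vert$.
Such $\xi$ are dense among the functions with zero integral. $\square$\bigskip

We write elements of $M_{k}(\C)\otimes\C\Gamma$ as $x=\sum_{g}x_{g}\otimes g$,
and apply representations to the second factor. We call $x$ \emph{linear} if
$x_{g}=0$ for $|g|>1$. The next lemma is Pisier's linearization trick
\cite{pisier}.

\begin{lemma}
\label{linear}Let $\sigma_{n}$ be unitary representations of $\Gamma$. If
$\limsup\Vert\sigma_{n}(x)\Vert\leq\Vert\lambda(x)\Vert$ for all self-adjoint
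linear $x$ and all $k$, then the same holds for all $x\in\C\Gamma$.
\end{lemma}

\noindent\textbf{Proof. }Using
$\left(\begin{smallmatrix}0&x\\x^{\ast}&0\end{smallmatrix}\right)$, we get the
inequality for all linear $x$. So $\lambda(g)\mapsto(\sigma_{n}(g))_{n}$, for
$g\in\Gamma_{1}$, defines a unital complete contraction into the algebra of
bounded sequences of operators modulo null sequences. Represent this algebra
faithfully on a Hilbert space. By Arveson's extension theorem, the map extends
to a unital completely positive map on $C_{r}^{\ast}(\Gamma)$. It sends the
generating unitaries to unitaries, so it is a $\ast$-homomorphism. Hence it is
contractive. $\square$\bigskip

Let $x$ be self-adjoint and linear. For $z\in\C$ with
$|z|>\Vert\lambda(x)\Vert$, define the Green function
\[
G(g)=\sum_{p\geq0}z^{-p-1}(x^{p})_{g}\in M_{k}(\C).
\]

\begin{lemma}
\label{green}The matrix $G(e)$ is invertible. The matrices
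$Z_{s}=Z_{s}(z)=G(s)G(e)^{-1}$ are analytic in $z$, and $G(w)=Z_{w}G(e)$ for
all $w\in\Gamma$. With $\theta=\Vert\lambda(x)\Vert/|z|$, we have
\begin{equation}
\Big(\sum_{|w|=m}\Vert Z_{w}\Vert^{2}\Big)^{1/2}\leq
\frac{2\sqrt{k}\,\theta^{m}}{1-\theta}.\tag{G}
\end{equation}
\end{lemma}

\noindent\textbf{Proof. }The matrix $zG(e)$ is a compression of
$(1-\lambda(x)/z)^{-1}$, whose real part is at least $1/2$. So
$\Vert G(e)^{-1}\Vert\leq2|z|$.

For large $|z|$, the matrix $G(g)$ is an absolutely convergent sum over the
walks from $e$ to $g$ in the tree, with pauses allowed. If the word $sh$ is
reduced, then every walk to $sh$ visits $s$. Cutting at the first visit gives
$G(sh)=F_{s}G(h)$, where $F_{s}$ does not depend on $h$. The case $h=e$ shows
that $F_{s}=Z_{s}$. Thus $G(w)=Z_{w}G(e)$ for large $|z|$, and by analyticity
for all $|z|>\Vert\lambda(x)\Vert$.

Finally, $(x^{p})_{w}=0$ for $p<|w|$, and
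$\sum_{w}\Vert(x^{p})_{w}\Vert^{2}\leq k\Vert\lambda(x)\Vert^{2p}$. Summing
over $p\geq m$ gives (G). $\square$\bigskip

A \emph{weight} is a tuple $Z=(Z_{s})_{s\in S}$ of $k\times k$ matrices. A
number $u$ also stands for the weight with $k=1$ and all $Z_{s}=u$. Given a
weight $Z$ and operators $P=(P_{s})_{s\in S}$ on a Hilbert space, the
\emph{nonbacktracking operator} $B(Z,P)$ is the $S\times S$ block matrix with
entries
\[
B(Z,P)_{s,t}=\mathbf{1}(t\neq s^{-1})\,Z_{s}\otimes P_{s}.
\]
For $m\geq1$ we have
\begin{equation}
\big(B(Z,P)^{m}\big)_{s,t}=\sum_{w}Z_{w}\otimes P_{w},\tag{B}
\end{equation}
where $w$ runs over the reduced words of length $m$ that start with $s$ and do
not end with $t^{-1}$. For a representation $\kappa$, we write $B(Z,\kappa)$
when $P_{s}=\kappa(s)$.

\begin{lemma}
\label{tempered}Let $\mu$ be tempered, and let $Z(z)$ be the weight of Lemma
\ref{green}. Then $\spr B(Z(z),\kappa_{\mu})<1$.
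\end{lemma}

\noindent\textbf{Proof. }The group $\Gamma$ is virtually free, so it has the
rapid decay property \cite{haagerup,jolissaint}. That is, there is $C$ such
that $\Vert\lambda(y)\Vert\leq C(m+1)^{C}\Vert y\Vert_{2}$ for all
$y\in\C\Gamma$ supported on $\Gamma_{m}$. Apply this to the $(dk)^{2}$ entries
of the $m$-th power. By (B) and (G), its norm is $O(m^{C}\theta^{m})$.
$\square$\bigskip

For $x=dM$, all the $Z_{s}(z)$ are equal to the first passage function
$\zeta(z)$ of the tree. It is a power series in $1/z$ with nonnegative
coefficients, it converges for $|z|\geq d\rho$, and it satisfies
\[
z=\frac{1}{\zeta(z)}+(d-1)\zeta(z),\qquad\zeta(d\rho)=(d-1)^{-1/2}.
\]
In particular, $|\zeta(z)|\leq\zeta(r)$ whenever $|z|\geq r\geq d\rho$.

\begin{lemma}
\label{ihara}Let $\mu$ be a process and $r=d\max\{\rho,\rho_{0}(\mu)\}$. Then
$\spr B(\zeta(r),\kappa_{\mu})\leq1$.
\end{lemma}

\noindent\textbf{Proof. }This is the Ihara--Bass computation. Put
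$\kappa=\kappa_{\mu}$. Let $D$ be the column with entries $\kappa(s)$, let $I$
be the row whose entries are the identity, and let
$J_{s,t}=\mathbf{1}(t=s^{-1})\kappa(s)$. Then $B(1,\kappa)=DI-J$, and
\[
J^{2}=1,\qquad ID=\kappa(dM),\qquad IJD=d.
\]
Let $0<|u|<\zeta(r)$. The operator $1-uB(1,\kappa)=(1+uJ)-uDI$ is invertible if
and only if
\[
1-uI(1+uJ)^{-1}D=\frac{u}{1-u^{2}}\Big(\frac{1}{u}+(d-1)u-\kappa(dM)\Big)
\]
is invertible. If $u$ is not real, then $1/u+(d-1)u$ is not real, because
$|u|<(d-1)^{-1/2}$. If $u$ is real, then this number has absolute value greater
than $r$. In both cases it lies outside the spectrum of $\kappa(dM)$. Hence
$\spr B(1,\kappa)\leq1/\zeta(r)$. $\square$

\section{Invariant Processes and Markov Chains}

In this section we approximate an arbitrary process by Markov chains, keeping
control of the nonbacktracking operators.

\begin{definition}
A \emph{chain} $P$ on a finite set $\Omega$ consists of a probability vector
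$p$ on $\Omega$ and strictly positive probability vectors $p_{s}$ on
$\Omega\times\Omega$, for $s\in S$. We require that both marginals of $p_{s}$
equal $p$, and that $p_{s^{-1}}(a,b)=p_{s}(b,a)$. The chain is \emph{rational}
if all these numbers are rational.
\end{definition}

The transition operators of the chain act on $L^{2}(\Omega,p)$ and have entries
$P_{s}(a,b)=p_{s}(a,b)/p(a)$. Let $P_{s}^{0}$ be the restriction of $P_{s}$ to
the functions with zero mean. Equivalently, $P_{s}^{0}$ is the operator induced
on $\C^{\Omega}$ modulo the constants.

A process with alphabet $\Omega$ \emph{has the edge statistics of} $P$ if
$(\omega(e),\omega(s))$ has law $p_{s}$ for every $s$. One such process is the
\emph{Markov process} of $P$. There $\omega(e)$ has law $p$, and the labels are
propagated independently along the edges of the tree using the $P_{s}$.

\begin{proposition}
\label{soft}Let $\mu$ be a process with alphabet $A$, let $R\geq1$ and
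$0<\varepsilon<1$. Let $\mathcal{Z}$ be a finite union of compact sets of
weights such that $\spr B(Z,\kappa_{\mu})\leq1$ for all $Z\in\mathcal{Z}$. Then
there exist a rational chain $P$ on a finite set $\Omega$ and a map
$\phi:\Omega\rightarrow A$ such that:\newline
1) $\spr B(Z,P^{0})<1$ for all $Z\in\mathcal{Z}$;\newline
2) for every process with the edge statistics of $P$, the law of
$(\phi(\omega(g)))_{g\in\Gamma_{R}}$ is within $\varepsilon$ of the
corresponding marginal of $\mu$ in total variation.
\end{proposition}

\noindent\textbf{Proof. }Let $\delta=\varepsilon/(3|\Gamma_{R}|)$. Write
$\kappa=\kappa_{\mu}$, and use the same letter for the Koopman representation
on all of $L^{2}(\mu)$. For each $Z\in\mathcal{Z}$, some power of
$(1-\delta)B(Z,\kappa_{\mu})$ has norm less than $1$. The same power works in a
neighborhood of $Z$. Taking a common multiple of finitely many exponents, we
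find $m$ such that
\begin{equation}
\max_{Z\in\mathcal{Z}}\,(1-\delta)^{m}\Vert B(Z,\kappa_{\mu})^{m}\Vert<1.\tag{A}
\end{equation}

Let $E_{j}$ be the conditional expectation of $L^{2}(\mu)$ on the coordinates
in $\Gamma_{j}$. For an integer $L\geq R$ to be chosen later, put
\[
\Phi=\frac{1}{L}\sum_{j=L}^{2L-1}E_{j},\qquad Q_{s}=\Phi\,\kappa(s)\,\Phi.
\]
The projection $\kappa(s)E_{j}\kappa(s)^{-1}$ is the conditional expectation on
the coordinates in $s\Gamma_{j}$. Since
$\Gamma_{j-1}\subseteq s\Gamma_{j}\subseteq\Gamma_{j+1}$, it lies between
$E_{j-1}$ and $E_{j+1}$. Summing over $j$, we get
\[
-\frac{1}{L}(E_{2L-1}-E_{L-1})\leq\kappa(s)\Phi\kappa(s)^{-1}-\Phi\leq
\frac{1}{L}(E_{2L}-E_{L}).
\]
Therefore $\Vert\kappa(s)\Phi-\Phi\kappa(s)\Vert\leq1/L$. Moving all copies of
$\Phi$ to the left, we see that $\Vert Q_{w}-\Phi^{2m}\kappa(w)\Vert=O(1/L)$
for every reduced word $w$ of length $m$.

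The operator $\Phi$ is a contraction and preserves the functions with zero
integral. So (B) shows that on these functions,
\[
\Vert B(Z,Q)^{m}\Vert\leq\Vert B(Z,\kappa_{\mu})^{m}\Vert+O(1/L),
\]
uniformly in $Z\in\mathcal{Z}$. By (A), we can fix $L$ so large that
\begin{equation}
(1-\delta)^{m}\Vert B(Z,Q)^{m}\Vert<1\qquad(Z\in\mathcal{Z}).\tag{C}
\end{equation}

Now let $\Omega$ be the set of patterns $a\in A^{\Gamma_{2L}}$ that have
positive probability under $\mu$, let $p$ be their distribution, and let
$\phi(a)=a(e)$. Then $L^{2}(\Omega,p)$ is the range of $E_{2L}$, which is
preserved by each $Q_{s}$. The operators $Q_{s}$ preserve positivity, fix the
constants and satisfy $Q_{s}^{\ast}=Q_{s^{-1}}$. Hence
\[
p_{s}(a,b)=(1-\delta)\langle\mathbf{1}_{a},Q_{s}\mathbf{1}_{b}\rangle
+\delta\,p(a)p(b)
\]
defines a chain $P$. The operator $P_{s}^{0}$ is a restriction of
$(1-\delta)Q_{s}$, so (C) gives 1).

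Call a pair $(a,b)$ $s$-\emph{compatible} if $a(sh)=b(h)$ for all
$h\in\Gamma_{L-1}$. The function $\Phi\mathbf{1}_{a}$ is supported on the
configurations that agree with $a$ on $\Gamma_{L}$. The function
$\kappa(s)\Phi\mathbf{1}_{b}$ is supported on those with $\omega(sh)=b(h)$ for
all $h\in\Gamma_{L}$. Thus
$\langle\mathbf{1}_{a},Q_{s}\mathbf{1}_{b}\rangle=0$ unless $(a,b)$ is
$s$-compatible, and the incompatible pairs have $p_{s}$-measure at most
$\delta$.

The chains on $\Omega$ form an open subset of an affine space defined over
$\mathbb{Q}$. Condition 1) is open, since $\mathcal{Z}$ is compact and the
spectral radius of a matrix is continuous. So we may replace $P$ by a rational
chain for which 1) still holds, $p$ has moved by at most $\delta$ in total
variation, and the incompatible pairs have $p_{s}$-measure at most $2\delta$.

Let $\omega$ be a sample of a process with the edge statistics of this chain.
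With probability at least $1-2\delta|\Gamma_{R}|$, the pair
$(\omega(g),\omega(gs))$ is $s$-compatible for every edge of $\Gamma_{R}$
directed away from $e$. On this event, for $g=s_{1}\cdots s_{j}\in\Gamma_{R}$
we have
\[
\omega(e)(s_{1}\cdots s_{j})=\omega(s_{1})(s_{2}\cdots s_{j})=\cdots
=\omega(g)(e)=\phi(\omega(g)).
\]
So $(\phi(\omega(g)))_{g\in\Gamma_{R}}$ is the restriction of the pattern
$\omega(e)$ to $\Gamma_{R}$. The law of this restriction is within $\delta$ of
the marginal of $\mu$. This proves 2). $\square$

\section{Random models and spectral radius\label{random}}

In this section we realize a chain on a finite set without creating large
eigenvalues. The method is that of \cite{cgtv}; compare also \cite{block}.

Fix a rational chain $P$ on $\Omega$. Choose $N_{0}$ such that all the numbers
$N_{0}p_{s}(a,b)$ are even integers, and let $N$ run over the multiples of
$N_{0}$. Take a set $V$ of $N$ points and assign \emph{states}
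$c:V\rightarrow\Omega$, with $Np(a)$ points in state $a$. Independently for
each pair $\{s,s^{-1}\}$, let $s$ act as a uniform random permutation subject
to
\[
|\{v\in V\mid c(v)=a,\ c(vs)=b\}|=Np_{s}(a,b)\qquad(a,b\in\Omega).
\]
If $s$ has order two, we also require the permutation to be an involution
without fixed points. This is the \emph{random model} of $P$. For every
outcome, the process $\mu_{c}$ has the edge statistics of $P$. We write
$\sigma_{N}=\sigma_{V}$.

\begin{proposition}
\label{model}Let $x$ be self-adjoint and linear, with weight $Z(z)$, and let
$r\geq\Vert\lambda(x)\Vert$. Assume that $\spr B(Z(z),P^{0})<1$ for all
$|z|>r$. Then for every $\varepsilon>0$,
\[
\mathbf{P}\left(\Vert\sigma_{N}(x)\Vert>r+\varepsilon\right)=O(1/N).
\]
\end{proposition}

We need two lemmas. Below, $C$ denotes constants that depend only on $\Gamma$,
$P$ and $x$.

A nonempty reduced word is \emph{cyclically reduced} if its last letter is not
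the inverse of its first. Each $w\neq e$ is uniquely a reduced concatenation
$uvu^{-1}$, where $v$ is either cyclically reduced or a generator of order two.
In the first case, put
\[
\chi(w)=\Tr P_{v}^{0}+\sum_{j\geq2}\ \sum_{y:\,y^{j}=v}\Tr P_{y}.
\]
In the second case, and for $w=e$, put $\chi(w)=-1$. Let $\fix(w)$ be the
number of fixed points of $w$ in $V$, and let
\[
q_{m}(\tau)=\prod_{a\in\Omega}\prod_{j=1}^{2m}
\Big(1-\frac{j\tau}{p(a)}\Big)^{d}.
\]

\begin{lemma}
\label{words}Let $1\leq|w|\leq m$. There is a polynomial $F$ of degree at most
$Cm$ such that $\frac{1}{N}\E\fix(w)=F(1/N)/q_{m}(1/N)$ for $N\geq Cm$.
Moreover, $\E\fix(w)\rightarrow\chi(w)+1$ as $N\rightarrow\infty$.
\end{lemma}

\noindent\textbf{Proof. }Conjugates of generators of order two have no fixed
points. So we may assume that $w$ is cyclically reduced. Starting at a fixed
point, $w$ traces a closed path. The \emph{shape} of the fixed point is the
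isomorphism type of the rooted graph covered by this path, with its edge labels
and states.

Consider a shape with $\alpha$ vertices, $\alpha_{a}$ of them in state $a$, and
with $\beta$ edges. Here an $s$-edge and the reverse $s^{-1}$-edge count as one
edge. The number of state preserving injections of its vertices into $V$ is
\[
\prod_{a\in\Omega}\prod_{j=0}^{\alpha_{a}-1}(Np(a)-j).
\]
Fix an injection, and test the edges of the shape one at a time. Given that the
previous edges are present, an $s$-edge from state $a$ to state $b$ is present,
by symmetry, with probability
\begin{equation}
\frac{Np_{s}(a,b)-i}{(Np(a)-j)(Np(b)-j^{\prime})}.\tag{E}
\end{equation}
Here $i$ counts the known directed $s$-edges from state $a$ to state $b$. The
number $j$ counts the points in state $a$ whose $s$-edge is known, and
$j^{\prime}$ counts the points in state $b$ whose $s^{-1}$-edge is known. If
$s$ has order two and $a=b$, then $j^{\prime}$ is increased by one.

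Put $\tau=1/N$. The expected number of fixed points of the given shape is then
a constant times $\tau^{\beta-\alpha}$, times $\alpha+\beta$ linear factors in
$\tau$, divided by a divisor of $q_{m}(\tau)$. The linear factors and the
divisor equal $1$ at $\tau=0$. The path never backtracks, even cyclically, so
all degrees in the shape are at least two. Hence $\alpha\leq\beta\leq m$, and
the first claim follows.

Only shapes with $\alpha=\beta$ contribute to the limit. These are the cycles
that read a word $y=s_{1}\cdots s_{l}$ with $y^{j}=w$ for some $j\geq1$. A
cycle with states $a_{0},a_{1},\ldots,a_{l}=a_{0}$ contributes
$\prod_{i}P_{s_{i}}(a_{i-1},a_{i})$. The sum over the states is $\Tr P_{y}$.
Since $\Tr P_{w}=\Tr P_{w}^{0}+1$, the second claim follows. $\square$\bigskip

Let $K=1+\sum_{g}\Vert x_{g}\Vert$. For a polynomial $h$, put
\[
\nu_{0}(h)=\Tr h(x)_{e},\qquad\nu_{1}(h)=\sum_{w\in\Gamma}\chi(w)\Tr h(x)_{w}.
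\]

\begin{lemma}
\label{expansion}The functionals $\nu_{0}$ and $\nu_{1}$ extend to
distributions supported in $[-K,K]$. For every smooth function $h$,
\[
\frac{1}{N}\E\Tr h(\sigma_{N}(x))=\nu_{0}(h)+\frac{\nu_{1}(h)}{N}+O(N^{-2}).
\]
\end{lemma}

\noindent\textbf{Proof. }First let $h$ be a real polynomial of degree at most
$m$, where $m\geq1$, with $|h|\leq1$ on $[-K,K]$. We have
$\Tr\sigma_{N}(w)=\fix(w)-1$. By Lemma \ref{words}, for $N\geq Cm$ the left
side equals $\psi(1/N)$, where $\psi=F/q_{m}$ and $F$ is a polynomial of degree
$D\leq Cm$. The same lemma gives $\psi(0)=\nu_{0}(h)$ and
$\psi^{\prime}(0)=\nu_{1}(h)$. The left side has absolute value at most $k$ for
every $N$.

Let $n_{0}$ be a sufficiently large constant multiple of $m^{2}$, and let
$I=[0,1/(N_{0}n_{0})]$. On $I$ we have $1/2\leq q_{m}\leq1$, and the first two
derivatives of $1/q_{m}$ are bounded by $Cm^{2}$ and $Cm^{4}$. Every point of
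$I$ is within $|I|/n_{0}$ of a point $1/N\in I$, and $|F|\leq k$ at such
points. Markov's inequality for polynomials states that
\[
\max_{I}|F^{\prime}|\leq\frac{2D^{2}}{|I|}\max_{I}|F|.
\]
Taking $n_{0}\geq4D^{2}$, we get $\max_{I}|F|\leq2k$. Applying the inequality
to $F$ and then to $F^{\prime}$, we find that $|\psi^{\prime}|\leq Cm^{4}$ and
$|\psi^{\prime\prime}|\leq Cm^{8}$ on $I$. So $|\nu_{0}(h)|\leq C$,
$|\nu_{1}(h)|\leq Cm^{4}$, and
\[
\Big|\frac{1}{N}\E\Tr h(\sigma_{N}(x))-\nu_{0}(h)-\frac{\nu_{1}(h)}{N}\Big|
\leq\frac{Cm^{8}}{N^{2}}
\]
whenever $1/N\in I$. For the remaining $N$ we have $N\leq Cm^{2}$, and the same
estimate follows by bounding the three terms separately.

Now expand a smooth $h$ in the Chebyshev polynomials of $[-K,K]$. The $m$-th
coefficient is $O(m^{-10}\Vert h\Vert_{C^{10}[-K,K]})$. Summing the above
estimates over $m$ proves the lemma. $\square$\bigskip

\noindent\textbf{Proof of Proposition \ref{model}. }The distribution $\nu_{0}$
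is a spectral measure of $\lambda(x)$, so it is supported in $[-r,r]$. We claim
that the same holds for $\nu_{1}$. Write $m_{p}$ for the $p$-th moment of
$\nu_{1}$. A compactly supported distribution with
$\limsup|m_{p}|^{1/p}\leq r$ is supported in $[-r,r]$, see
\cite[Section 4]{cgtv}. So it suffices to show that the function
\[
\sum_{p\geq0}m_{p}z^{-p-1}=\sum_{w\in\Gamma}\chi(w)\Tr G(w)
\]
extends analytically to $|z|>r$. Both sides converge absolutely for large
$|z|$, because $|\chi(w)|\leq C(|w|+1)$.

Write $w\neq e$ as $uvu^{-1}$, and let $s$ and $t$ be the first and last
letters of $v$. The possible words $u$ are the empty word and those that end
with neither $s^{-1}$ nor $t$. Put
\[
U_{s,t}=\sum_{u}Z_{u^{-1}}G(e)Z_{u},
\]
summing over these $u$. By (G) and the Cauchy--Schwarz inequality, this series
converges locally uniformly on $|z|>\Vert\lambda(x)\Vert$. Lemma \ref{green}
gives $\Tr G(w)=\Tr(Z_{v}Z_{u^{-1}}G(e)Z_{u})$. Hence our function equals
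\[
-\Tr G(e)-\sum_{s\in S:\,s^{2}=e}\Tr(Z_{s}U_{s,s})
+\sum_{t\neq s^{-1}}\Tr\big((X_{s,t}+Y_{s,t})U_{s,t}\big),
\]
where
\[
X_{s,t}=\sum_{y}Z_{y}\Tr P_{y}^{0},\qquad
Y_{s,t}=\sum_{y}\sum_{j\geq2}Z_{y}^{j}\Tr P_{y},
\]
and $y$ runs over the reduced words with first letter $s$ and last letter $t$.

These words are cyclically reduced, so
$\Vert Z_{y}^{j}\Vert\leq\Vert Z_{y}\Vert^{2}\Vert Z_{y^{j-2}}\Vert$. Also
$|\Tr P_{y}|\leq|\Omega|$. By (G), the series $Y_{s,t}$ converges locally
uniformly on $|z|>\Vert\lambda(x)\Vert$.

By (B), the matrix $X_{s,t}$ is the partial trace, over the second factor, of
\[
\big((1-B(Z(z),P^{0}))^{-1}\big)_{s,t}\,(Z_{t}\otimes P_{t}^{0}).
\]
By assumption, this is analytic on $|z|>r$. The claim follows.

Take a smooth $h\geq0$ that vanishes on a neighborhood of $[-r,r]$ and equals
$1$ outside $[-r-\varepsilon,r+\varepsilon]$. Then
$\nu_{0}(h)=\nu_{1}(h)=0$, so Lemma \ref{expansion} gives
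\[
\mathbf{P}\left(\Vert\sigma_{N}(x)\Vert>r+\varepsilon\right)\leq
\E\Tr h(\sigma_{N}(x))=O(1/N).\quad\square
\]

\section{Local-global and spectral approximation for trees}

We now combine Propositions \ref{soft} and \ref{model} to prove the theorems of
the introduction. \bigskip

\noindent\textbf{Proof of Theorem \ref{main}. }Let
$r=d\max\{\rho,\rho_{0}(\mu)\}$. By Lemma \ref{easy} and Theorem \ref{agv},
every sequence that models $\mu$ satisfies $\liminf\rho_{0}(V_{n})\geq r/d$.

Fix $n\geq2$. By Lemma \ref{ihara}, we can apply Proposition \ref{soft} with
$R=n$, $\varepsilon=1/n$ and $\mathcal{Z}=\{\zeta(r)\}$. For the resulting
chain and all $|z|>r$,
\[
\spr B(\zeta(z),P^{0})=|\zeta(z)|\spr B(1,P^{0})\leq\spr B(\zeta(r),P^{0})<1.
\]
By Proposition \ref{model} with $x=dM$, some outcome $V_{n}$ of the random
model has $|V_{n}|\geq n$ and $\rho_{0}(V_{n})\leq r/d+1/n$. Label it by
$f_{n}=\phi\circ c$. By part 2) of Proposition \ref{soft}, the marginals of
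$\mu_{f_{n}}$ and $\mu$ on $\Gamma_{n}$ are within $1/n$. So $V_{n}$ models
$\mu$, and $\rho_{0}(V_{n})\rightarrow r/d$. The equivalence of 1) and 2) is
the case $r=d\rho$. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{strong}. }Lemma \ref{easy} shows that 1)
implies 2). Assume that $\mu$ is tempered. Let $x_{1},x_{2},\ldots$ list the
self-adjoint linear elements, for all $k$, whose coefficients have entries in
$\mathbb{Q}(\sqrt{-1})$.

Fix $n\geq2$. Let $\mathcal{Z}$ consist of the weights $Z(z)$ of $x_{i}$, for
$i\leq n$ and $|z|\geq\Vert\lambda(x_{i})\Vert+1/n$, together with the zero
weights of the same sizes. By (G), we have $Z(z)\rightarrow0$ as
$z\rightarrow\infty$, so $\mathcal{Z}$ is a finite union of compact sets. By
Lemma \ref{tempered}, Proposition \ref{soft} applies with $R=n$ and
$\varepsilon=1/n$. Proposition \ref{model} and a union bound give an outcome
$V_{n}$ of the random model with $|V_{n}|\geq n$ and
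\[
\Vert\sigma_{V_{n}}(x_{i})\Vert\leq\Vert\lambda(x_{i})\Vert+2/n\qquad(i\leq n).
\]

As in the previous proof, $V_{n}$ models $\mu$. By density and Lemma
\ref{linear}, we have
$\limsup\Vert\sigma_{V_{n}}(x)\Vert\leq\Vert\lambda(x)\Vert$ for all
$x\in\C\Gamma$. In particular, $V_{n}$ is asymptotically Ramanujan. By Theorem
\ref{agv}, the normalized characters of the $\sigma_{V_{n}}$ converge to the
canonical trace of $C_{r}^{\ast}(\Gamma)$. This trace is faithful, so applying
it to the powers of $x^{\ast}x$ gives
$\liminf\Vert\sigma_{V_{n}}(x)\Vert\geq\Vert\lambda(x)\Vert$. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{localglobal}. }Let $\mathcal{T}_{A}$ be
the set of tempered processes with alphabet $A$. It is compact, since being
tempered is a closed condition on the norms of centered local functions. Choose
processes $\mu_{1},\mu_{2},\ldots$, all tempered, that include a dense subset
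of $\mathcal{T}_{A}$ for each $A=\{1,\ldots,l\}$.

The Koopman representation of $\mu_{1}\times\cdots\times\mu_{n}$ is a direct
sum of tensor products of the $\kappa_{\mu_{i}}$. By Fell's absorption
principle, this product process is tempered. So by Theorem \ref{strong}, a
single strongly convergent sequence models $\mu_{1},\ldots,\mu_{n}$. A diagonal
argument, using a countable dense subset of $\C\Gamma$, gives a strongly
convergent sequence $V_{n}$ that models every $\mu_{i}$.

Thus every point of $\mathcal{T}_{A}$ is a limit of points of
$\mathcal{P}_{A}(V_{n})$. Conversely, by Lemma \ref{easy}, every subsequential
limit of such points lies in $\mathcal{T}_{A}$. Compactness now gives
convergence in the Hausdorff metric. $\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{compute}. }The first statement follows
from Theorem \ref{main} and compactness. For the second, we compute upper and
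lower bounds that converge to $\mathrm{val}(F)$.

Take $R$ so large that $F$ depends only on the coordinates in $\Gamma_{R}$. Let
$\mathcal{K}_{R}$ be the set of probability measures on $A^{\Gamma_{R+1}}$ with
the following two properties. For each $s$, the patterns
$(\omega(sh))_{h\in\Gamma_{R}}$ and $(\omega(h))_{h\in\Gamma_{R}}$ have the
same law. For each real function $\xi$ of the coordinates in $\Gamma_{R}$,
\[
\E(M\xi-\E\xi)^{2}\leq\rho^{2}\,\E(\xi-\E\xi)^{2}.
\]
This is a compact semialgebraic set defined over $\mathbb{Q}$. By Tarski's
theorem, the maximum of $\E F$ over $\mathcal{K}_{R}$ is computable. The set
contains the marginal of every Ramanujan process, and every subsequential limit
of measures from $\mathcal{K}_{R}$, as $R\rightarrow\infty$, is a Ramanujan
process. So these maxima are upper bounds that converge to $\mathrm{val}(F)$.

For the lower bounds, enumerate the rational chains $P$ with
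$\spr B(1,P^{0})<\sqrt{d-1}$, together with all maps
$\phi:\Omega\rightarrow A$. The condition on $P$ is decidable. For each such
pair, compute the rational number $b=\E F(\phi\circ\omega)$, where $\omega$ is
the Markov process of $P$.

We claim that $b\leq\mathrm{val}(F)$. By (E), in the random model of $P$ the
expected proportion of points whose $R$-ball is a tree with given states tends
to the probability of these states under the Markov process. The limits sum to
$1$, so the expectation of $\int F\,d\mu_{\phi\circ c}$ tends to $b$. By
Proposition \ref{model} with $x=dM$ and $r=d\rho$, for every $\varepsilon>0$ we
have $\rho_{0}(V)\leq\rho+\varepsilon$ with probability tending to $1$. Since
$F$ is bounded, there is an asymptotically Ramanujan sequence of outcomes along
which the lower limit of the integral is at least $b$. This proves the claim.

Finally, let $\mu$ be a Ramanujan process that attains $\mathrm{val}(F)$. Apply
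Lemma \ref{ihara} and Proposition \ref{soft} with
$\mathcal{Z}=\{(d-1)^{-1/2}\}$. We get pairs $(P,\phi)$ in our list for which
$b$ is arbitrarily close to $\mathrm{val}(F)$. The algorithm runs both
procedures until the two bounds differ by less than $\varepsilon$. $\square$

\end{document}
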